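\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\Fb}{\breve F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fO}{\mathfrak O}
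\newcommand{\dv}{\mathrm{div}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dom}{\mathrm{dom}}

\title[On $G$-isoshtukas with complex multiplication]{On $G$-isoshtukas with complex multiplication and CM lifts of global shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a global function field $F$. We classify $G$-isoshtukas with complex multiplication over every algebraically closed field, and we determine which of them come from a maximal torus of $G$. Over $\overline{\FF}_q$ this covers all isoshtukas and corrects a theorem of Hamacher and Kim. We then prove that an isogeny class of parahoric shtukas over $\overline{\FF}_q$ contains the reduction of a CM point if and only if its Newton point is rational over the completions of $F$ at the legs. The CM point can be taken to come from a torus of $G$ if and only if the Newton point is rational over $F$. The first condition always holds when $G$ is quasi-split at the legs, but the second can fail.
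\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective geometrically connected curve $C$ over $\FF_q$ with function field $F$, and a connected reductive group $G$ over $F$. For an algebraically closed field $k$ containing $\FF=\overline{\FF}_q$, let $L=L_k$ be the function field of $C_k$, with the automorphism $\sigma$ induced by the $q$-Frobenius of $k$. We write $\Fb=L_\FF$. The generic fibre of a global shtuka over $k$ is a \emph{$G$-isoshtuka}, that is, a $G$-torsor over $L$ with a Frobenius structure. The torsor is always trivial, so the isomorphism classes form the set $B_k(G)$ of $\sigma$-conjugacy classes in $G(L)$.

For $k=\FF$, Hamacher and Kim \cite{HK} attached a Kottwitz point and a Newton point to each class. Their main theorem \cite[Thm.~1.3]{HK} asserts that these invariants determine the class, and that for quasi-split $G$ every class comes from a maximal torus. They compare the second assertion with the existence of CM lifts on Shimura varieties. In this paper we extend the classification to CM isoshtukas over arbitrary $k$, replace quasi-splitness by a necessary and sufficient condition, and prove the lifting theorem itself. The first assertion has to be corrected along the way.

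A \emph{CM structure} on $b\in G(L)$ is an $F$-torus $T$ together with an isomorphism $\iota$ of $T_L$ onto a maximal torus of $G_L$ such that
\[
\Int(b)\circ\sigma(\iota)=\iota .
\]
In other words, it is an action of a torus of maximal rank on the isoshtuka. We call $b$ \emph{CM} if it admits a CM structure, and \emph{toral} if it is $\sigma$-conjugate into $T(L)$ for a maximal $F$-torus $T\subset G$. Toral classes are CM, and for $k=\FF$ all classes are CM.

We now describe the invariants. Let $\Gamma=\Gal(F^s/F)$. For a finite Galois extension $E/F$ with curve $C_E$, let $V_E$ be the set of $\sigma$-orbits in $C_E(k)$, and let $\ZZ[V_E]_0$ be the group of formal sums with total coefficient zero. For a finitely generated $\Gal(E/F)$-module $P$ put
\[
A_k(P)=(\ZZ[V_E]_0\otimes P)_{\Gal(E/F)},\qquad A(P)=A_\FF(P).
\]
In sections~\ref{sect-tori} and~\ref{sect-inv} we define a protorus $\DD_k$ and attach to each CM class $b$ its Kottwitz and Newton point
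\[
\kappa(b)\in A_k(\pi_1(G)),\qquad \bar\nu(b)\in\big(\Hom_{F^s}(\DD_k,G)/G(F^s)\big)^\Gamma .
\]
For $k=\FF$ these are the invariants of \cite{HK}. We say that $\bar\nu$ is \emph{rational over $F'$} if it has a representative defined over $F'$. The centraliser of a representative is a Levi subgroup of $G_{F^s}$. Its fundamental group $\pi_1(\bar\nu)$ is a $\Gamma$-module, and we put $\Lambda(\bar\nu)=\ker(\pi_1(\bar\nu)\to\pi_1(G))$. In (\ref{ss-obs}) we define when a pair $(\kappa,\bar\nu)$ is \emph{compatible} and construct two explicit elements
\[
o(\kappa,\bar\nu),\ o_G(\bar\nu)\ \in\ A(\Lambda(\bar\nu))\otimes\QQ/\ZZ .
\]
The first measures the failure of $\bar\nu$ to be integral. The second depends on the inner form $G$ and vanishes if $G$ is quasi-split.

\begin{thm}\label{thm-class}
Let $G$ and $k$ be arbitrary.
\begin{enumerate}
\item A pair $(\kappa,\bar\nu)$ arises from a CM class in $B_k(G)$ if and only if it is compatible and $o(\kappa,\bar\nu)=o_G(\bar\nu)$.
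\item Let $b$ be a CM class with Newton point $\bar\nu$. The CM classes with Newton point $\bar\nu$ are in bijection with $A(\pi_1(\bar\nu))_\tors$. The Kottwitz point of the class attached to $\delta$ is the sum of $\kappa(b)$ and the image of $\delta$.
\end{enumerate}
\end{thm}

For $G=\GL_n$ the group in (2) vanishes, in agreement with Drinfeld's classification \cite{Dr}. For $G=\SL_2$ it can be infinite, while $\kappa$ is trivial. Hence \cite[Thm.~1.3(1)]{HK} is false as stated, and Example~\ref{exa-SL2} verifies this directly.

\begin{thm}\label{thm-toral}
For a CM class $b\in B_k(G)$ the following are equivalent.
\begin{enumerate}
\item $b$ is toral.
\item $\bar\nu(b)$ is rational over $F$.
\item $o(\kappa(b),\bar\nu(b))=0$.
\end{enumerate}
All CM classes are toral if and only if $G$ is quasi-split.
\end{thm}

Our main result concerns the moduli stack $\Sht_{\cG,\mu}$ of shtukas for a parahoric model $\cG$ of $G$ over $C$, bounded by cocharacters $\mu=(\mu_i)_{i\in I}$. The \emph{isogeny class} of an $\FF$-point is the class in $B_\FF(G)$ of its isoshtuka. A \emph{lift} of an isogeny class is a point over a valuation ring whose legs become generic over the fraction field and whose reduction lies in that class (see (\ref{ss-setup})). We call a lift CM, or toral, if its isoshtuka over the fraction field is.

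\begin{thm}\label{thm-lift}
Let $b$ be the isogeny class of an $\FF$-point of $\Sht_{\cG,\mu}$, and let $S$ be the set of closed points of $C$ below its legs.
\begin{enumerate}
\item $b$ has a CM lift if and only if $\bar\nu(b)$ is rational over $F_x$ for all $x\in S$.
\item $b$ has a toral lift if and only if $\bar\nu(b)$ is rational over $F$.
\item If $G$ is quasi-split over $F_x$ for all $x\in S$, then $b$ has a CM lift, and the lift can be chosen so that any prescribed CM structure on $b$ lifts.
\end{enumerate}
\end{thm}

There is no restriction on the characteristic, on the ramification of $G$ or on the $\mu_i$, and the legs may collide. The conditions in (1) and (2) really differ. Example~\ref{exa-U4} gives a unitary group in four variables, a single leg with hyperspecial level and minuscule $\mu$, and an ordinary isogeny class which has a CM lift but comes from no maximal torus of $G$. On a Shimura variety the two notions agree, since Betti cohomology embeds a CM torus into $G$. Corollary~\ref{cor-hasse} shows that an anisotropic place restores the agreement for shtukas.

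For Shimura varieties, lifts of isogeny classes to special points were constructed in increasing generality by Zink \cite{Zi}, Kisin \cite{Ki} and Zhou \cite{Zh}, among others. Kisin, Madapusi Pera and Shin \cite{KMS} conjectured that they exist when the group is quasi-split at $p$. From these works we take the idea of choosing a maximal torus of the automorphism group and then a cocharacter whose local Galois average is the Newton point. For shtukas, Arasteh Rad and Hartl \cite{AH} proved the analogue of the Langlands--Rapoport conjecture, which Li-Huerta \cite{LH} extended to colliding legs. The statement on special isogeny classes in \cite{AH} rests on \cite{HK} and assumes that $G$ is globally quasi-split.

Our treatment of tori and of the Kottwitz map follows \cite{HK} and Kottwitz \cite{Ko14}; the two theories were compared by Iakovenko \cite{Ia}. The infinite $\sigma$-orbits behave like the complex places in \cite{Ko14}. The class $o(\kappa,\bar\nu)$ is modelled on the obstruction of Langlands and Kottwitz for rational conjugacy classes \cite{Ko86}, and Example~\ref{exa-U4} uses a failure of the Hasse principle for tori of the kind studied in \cite{PR}. For $k\neq\FF$ there are isoshtukas without CM, and we do not classify those.

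\subsection*{Notation and conventions}
Reductive groups are connected. We write $P_\QQ=P\otimes\QQ$, and $\lambda_\QQ$ for the image of $\lambda\in P$ in $P_\QQ$. Commuting homomorphisms from $\DD_k$ are added. For a rational cocharacter $\beta$, we denote its dominant Weyl conjugate by $\beta_\dom$ and the dominance order by $\le$. For cocharacters, $\mu'\preceq\mu$ means that $\mu_\dom-\mu'_\dom$ is a non-negative integral combination of positive coroots. Numbers in \cite{HK} refer to the arXiv version.

\section{Preliminaries}

\subsection{}\label{ss-vanish}
The fields $L$ and $k((\varpi))$ and their finite extensions are $C_1$, so reductive groups over them have trivial $\mathrm H^1$ \cite[\S8.6]{BS}. Hence, if $Y$ is a $G$-homogeneous variety with reductive stabilisers and $L'$ is a finite product of such fields, then $G(L')$ acts transitively on $Y(L')$.

It also follows that the quasi-split inner form $G^*$ is the twist of $G$ by a cocycle of $\Gal(\Fb/F)$. Let $c\in G^\ad(\Fb)$ be its value at $\sigma$, with $c=1$ if $G$ is quasi-split. Thus $G^*_{\Fb}=G_{\Fb}$, with Frobenius $\Int(c)\circ\sigma$.

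\subsection{}
A \emph{type} is a pair $(T,Y)$, where $T$ is an $F$-torus and $Y$ is a $\Gamma$-stable conjugacy class of embeddings of $T_{F^s}$ as a maximal torus of $G_{F^s}$. We regard $Y$ as an affine $F$-variety; it is a form of $G/T$. A type equips $X_*(T)$ with a $\Gamma$-stable system of coroots, spanning a lattice $Q^\vee$ with $X_*(T)/Q^\vee=\pi_1(G)$. The types of $G$ and $G^*$ correspond to each other by twisting $Y$.

Every CM structure $(T,\iota)$ has a type. Indeed, $\iota$ is conjugate over $L^s$ to an embedding defined over $F^s$. Its class is fixed by $\Gal(F^s/\Fb)$ because $\iota$ is defined over $L$, and by the lifts of $\sigma$ because $\Int(b)\circ\sigma(\iota)=\iota$.

\begin{lem}\label{lem-types}
Let $(T,Y)$ be a type.
\begin{enumerate}
\item If $G$ is quasi-split over $F'=F$ or $F'=F_x$, then $Y(F')\ne\emptyset$.
\item There are $\iota\in Y(\Fb)$ and $b_0\in G(\Fb)$ with $\Int(c)\circ\sigma(\iota)=\iota=\Int(b_0)\circ\sigma(\iota)$. Every element of $G(L)$ with a CM structure of type $(T,Y)$ is $\sigma$-conjugate, together with this structure, to $(\iota(t)b_0,\iota)$ for some $t\in T(L)$.
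\item A class is toral if and only if it has a CM structure whose type has an $F$-point.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T^{\rm sc}$ be the torus with cocharacter lattice $Q^\vee$, and choose a regular $s\in T^{\rm sc}(F')$. Centralisers of regular semisimple elements in $G^{\rm sc}$ are maximal tori. So evaluation at $s$ identifies $Y_{F'}$ with a regular semisimple conjugacy class of $G^{\rm sc}$ defined over $F'$. Such a class has a rational point by the theorem of Steinberg and Borel--Springer (\cite[\S8.6]{BS}, \cite[Thm.~A.1.1]{HK}). This proves (1).

Applying (1) to $G^*$ gives $\iota$, and transitivity on $Y(\Fb)$ gives $b_0$. By transitivity on $Y(L)$, any CM structure of this type can be conjugated to $\iota$. Then $bb_0^{-1}$ centralises $\iota$, which proves (2). The same argument with an $F$-point of $Y$ and $b_0=1$ proves (3).
\end{proof}

\subsection{}\label{ss-elliptic}
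Let $H$ be a reductive $F$-group. A maximal torus of $H$ is \emph{elliptic} at a closed point $x$ if its cocharacters defined over $F_x$ are central in $H$. For any finite set of closed points there is a maximal $F$-torus which is elliptic at all of them (\cite{BW}, cf.\ the proof of \cite[Thm.~5.5]{HK}).

\section{Tori}\label{sect-tori}

\subsection{}
We call the elements of $V_F$ \emph{places}. The finite orbits are the closed points of $C$, and we call the infinite ones \emph{generic}. For each place $v$ choose $\bar v\in\varprojlim V_E$ above it, with stabiliser $\Gamma_v\subset\Gamma$. For closed $v$ this is a decomposition group. For generic $v$ it is trivial, since a non-trivial power of Frobenius is never an automorphism of $E$.

Let $L_E=E\otimes_FL$ be the ring of rational functions on $C_E\times_{\FF_q}k$. It is a product of fields which $\sigma$ permutes transitively. Summing the orders of a function along $\sigma$-orbits gives a map $[\dv]\colon L_E^\times\to\ZZ[V_E]_0$.

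\begin{lem}\label{lem-div}
The map $[\dv]$ induces an isomorphism $(L_E^\times)_\sigma\cong\ZZ[V_E]_0$.
\end{lem}
\begin{proof}
Every orbit meets every component of the curve. So an element of $\ZZ[V_E]_0$ lifts to a divisor of degree zero on one component. By Lang's theorem for $\mathrm{Pic}^0$, this divisor is linearly equivalent to one of the form $\sigma D-D$. This proves surjectivity.

If $\dv f=\sigma D-D$, then the class of $D$ is $\sigma$-invariant and thus comes from a divisor on $C_E$. Hence $f=a\,\sigma(g)/g$ for some $g\in L_E^\times$ and a locally constant function $a$. By Lang's theorem again, $a$ is a coboundary.
\end{proof}

\subsection{}
By Tsen's theorem and Hilbert 90, the $\Gal(E/F)$-module $L_E^\times$ is cohomologically trivial. The same holds for its tensor product with any lattice \cite[Ch.~IX, \S5]{Se}. So if $E$ splits the $F$-torus $T$, the norm is an isomorphism
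\begin{equation}\label{eq-norm}
(L_E^\times\otimes X_*(T))_{\Gal(E/F)}\xrightarrow{\ \sim\ }T(L),\qquad f\otimes\lambda\mapsto\Nm_{E/F}(\lambda(f)).
\end{equation}
Taking $\sigma$-coinvariants and using Lemma~\ref{lem-div}, we obtain
\begin{equation}\label{eq-tori}
\kappa_T\colon B_k(T)\xrightarrow{\ \sim\ }A_k(X_*(T)).
\end{equation}
For $\mathbb G_m$ over $E$ the same argument gives $(\ZZ[V_{E'}]_0)_{\Gal(E'/E)}=\ZZ[V_E]_0$. Hence the right exact functor $A_k$ does not depend on $E$.

The inclusion $\ZZ[V_E]_0\subset\ZZ[V_E]$ assigns to each $\lambda\in A_k(P)$ components $\lambda_v\in P_{\Gamma_v}$. It gives an exact sequence
\begin{equation}\label{eq-loc}
A_k(P)\longrightarrow\bigoplus_vP_{\Gamma_v}\longrightarrow P_\Gamma\longrightarrow0,
\end{equation}
in which the first map has finite kernel. The generic part of $\ZZ[V_E]$ is a free $\Gal(E/F)$-module. So there is also a functorially split exact sequence
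\begin{equation}\label{eq-split}
0\longrightarrow A(P)\longrightarrow A_k(P)\longrightarrow\bigoplus_{v\text{ generic}}P\longrightarrow0 .
\end{equation}

For a closed point $x$, let $L_x=\prod\hat L_p$ be the product of the completions of $L$ at the points $p\in C(k)$ above $x$. Then $L_x^\sigma=F_x$. By Lang's theorem, $((E\otimes_FL_x)^\times)_\sigma$ is free on the places of $E$ above $x$. The argument above therefore gives $T(L_x)_\sigma\cong X_*(T)_{\Gamma_x}$, and the class of $t\in T(L)$ corresponds to $\kappa_T(t)_x$.

\subsection{}
Let $\DD_k$ be the $F$-protorus with character group $\varinjlim_E\QQ[V_E]_0$, where the transition maps are induced by pull-back of divisors. The norm identifies
\[
A_k(X_*(T))_\QQ=(\QQ[V_E]_0\otimes X_*(T))^{\Gal(E/F)}=\Hom_F(\DD_k,T).
\]
In particular, $\nu\in\Hom_F(\DD_k,T)$ has components $\nu_v\in X_*(T)_\QQ^{\Gamma_v}$, where we identify rational coinvariants with invariants by averaging. The \emph{Newton point} of $t\in T(L)$ is $\nu_t=\kappa_T(t)_\QQ$. Equivalently, it is $[\dv](t)$, for $t$ viewed in $T(L_E)=L_E^\times\otimes X_*(T)$.

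\section{The Kottwitz and Newton point}\label{sect-inv}

\subsection{}
Let $H$ be a reductive group over $L$, split by a finite Galois extension $L'/L$. For tori, the inverse of the norm is a homomorphism
\[
H(L)\to(L'^\times\otimes\pi_1(H))_{\Gal(L'/L)}.
\]
It extends uniquely to a functorial homomorphism for all $H$, by the argument of \cite[Prop.~4.1]{HK}. One uses $H/H^{\rm der}$ if $H^{\rm der}$ is simply connected and a $z$-extension in general; only (\ref{ss-vanish}) and right exactness are needed.

For $H=G_L$ we compose with $[\dv]$ and obtain a $\sigma$-invariant homomorphism $\kappa=\kappa_G\colon G(L)\to A_k(\pi_1(G))$. Suppose that $J$ is a reductive $F$-group and that $\iota\colon J_L\to G_L$ satisfies $\Int(b)\circ\sigma(\iota)=\iota$. Inner automorphisms act trivially on $\pi_1$, so $\iota_*\colon\pi_1(J)\to\pi_1(G)$ is $\Gamma$-equivariant. By functoriality,
\begin{equation}\label{eq-kappa}
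\kappa_G(\iota(h)b)=\iota_*\kappa_J(h)+\kappa_G(b)\qquad(h\in J(L)).
\end{equation}

\subsection{}\label{ss-newton}
Let $(T,\iota)$ be a CM structure on $b$, of type $(T,Y)$. Choose $E$ splitting $T$ and a point $j\in Y(E)$. Write $\iota=\Int(g)\circ j$ with $g\in G(L_E)$. Then $g^{-1}b\sigma(g)$ centralises $j$, so it equals $j(t)$ for some $t\in T(L_E)$. We put
\[
\nu=[\dv](t)\in\ZZ[V_E]_0\otimes X_*(T),\qquad \nu_b=\iota\circ\nu .
\]

To see that $\nu_b$ is canonical, let $U$ be a faithful representation of $G$. The weight space of $\iota$ in $(U\otimes L_E,b\sigma)$ for a character $\chi$ is a sum of copies of the rank one module $(L_E,\chi(t)\sigma)$. By Lemma~\ref{lem-div}, rank one modules are classified by $\ZZ[V_E]_0$. A non-zero morphism between two of them is an isomorphism, because $\sigma$ permutes the factors of $L_E$ transitively. So $\nu_b$ is the grading by isotypic components, and it does not depend on $T,\iota,E,j$ or $g$. Applying $\Gal(E/F)$ to $j$, $g$ and $t$ now shows that $\nu\in\Hom_F(\DD_k,T)$.

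By construction, for $g\in G(L)$ and $t\in T(L)$ we have
\begin{equation}\label{eq-nu}
\nu_{gb\sigma(g)^{-1}}=\Int(g)\circ\nu_b,\qquad
\Int(b)\circ\sigma(\nu_b)=\nu_b,\qquad
\nu_{\iota(t)b}=\iota\circ(\nu_t+\nu).
\end{equation}
We let $\bar\nu(b)$ be the conjugacy class of $j\circ\nu$. The centraliser $M_b\subset G_L$ of $\nu_b$ is reductive. By (\ref{ss-vanish}), every representative of $\bar\nu(b)$ over $L$ is therefore $G(L)$-conjugate to $\nu_b$.

\subsection{}\label{ss-HK}
For $k=\FF$ these constructions agree with those of \cite{HK}, since both agree on tori and are compatible with conjugation and with extension of $F$. We use the following results for $b\in G(\Fb)$. None of them depends on \cite[Thm.~1.3(1)]{HK}.
\begin{enumerate}
\item The centraliser of $\nu_b$, with Frobenius $\Int(b)\circ\sigma$, descends to a reductive $F$-group $J_b$ \cite[Prop.~6.2]{HK}. In particular $b$ is CM.
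\item The invariants $\kappa(b)$ and $\nu_b$ have the same image in $A(\pi_1(G))_\QQ$. The classes with trivial Newton point are those in $\mathrm H^1(F,G)$, and $\kappa$ maps them bijectively onto $A(\pi_1(G))_\tors$ \cite[Thm.~1.2, Lem.~4.7, \S4.9]{HK}.
\item Let $b_x$ be the class of $b$ in $G(L_x)$, viewed in the local Kottwitz set $B(F_x,G)$ by Shapiro's lemma. Its Kottwitz point is $\kappa(b)_x$, and its Newton homomorphism is the $x$-component of $\nu_b$ \cite[Prop.~1.1, Lem.~4.5]{HK}. If both vanish, then $b_x$ is trivial \cite[\S13]{Ko14}.
\end{enumerate}

\begin{prop}\label{prop-struct}
Let $(T,\iota)$ be a CM structure on $b\in G(L)$, and let $Z\subset T$ be the image of $\nu$.
\begin{enumerate}
\item After $\sigma$-conjugation, $\iota$ is defined over $\Fb$ and $b=\iota(t)b_0$ with $t\in Z(L)$ and $b_0\in G(\Fb)$.
\item The group $M_b$, with Frobenius $\Int(b)\circ\sigma$, descends to a reductive $F$-group $J_b$. The CM structures on $b$ are the maximal $F$-tori of $J_b$.
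\item If $h\in J_b(L)=M_b(L)$ is CM for $J_b$, then $hb$ is CM and $\nu_{hb}=\nu_h+\nu_b$.
\item If $x$ is closed and $\kappa(b)_x$ and $\nu_x$ vanish, then $b$ is $\sigma$-conjugate to $1$ in $G(L_x)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $b=\iota(t')b_0$ as in Lemma~\ref{lem-types}(2). The Newton point of $b_0$ vanishes at generic places $v$, so $\kappa_T(t')_v=\nu_v$ lies in $X_*(T)\cap X_*(Z)_\QQ=X_*(Z)$. By (\ref{eq-tori}) and (\ref{eq-split}), $t'$ is $\sigma$-conjugate in $T(L)$ to a product $tt_0$ with $t\in Z(L)$ and $t_0\in T(\Fb)$. Absorbing $t_0$ into $b_0$ gives (1).

By (\ref{eq-nu}), $\nu_{b_0}$ now factors through $\iota(Z)$. The group $J_{b_0}$ contains $T$, and we let $J_b$ be the centraliser of $Z$ in it. Its base change to $L$ is $M_b$. It carries the right Frobenius, because $\iota(t)$ is central in $M_b$. Every CM structure on $b$ centralises $\nu_b$ and is compatible with this Frobenius, so it descends to a maximal torus of $J_b$. The converse is clear, and (2) follows.

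A CM structure on $h$ is also one on $hb$. For large $E$ there is $g\in J_b(L_E)$ which $\sigma$-conjugates $h$, in the group $J_b$, to an element $t_1\in T(L_E)$. Then $g$ also $\sigma$-conjugates $hb$ to $\iota(t_1)b$ in $G$. By the description in (\ref{ss-newton}), the latter element has Newton point $\iota\circ(\nu_{t_1}+\nu)$. Since $g$ commutes with $\nu_b$, we get (3).

For (4), use (\ref{eq-loc}) to choose $t_2\in T(\Fb)$ with $\kappa_T(t_2)_x=\kappa_T(t)_x$. Then $b$ is $\sigma$-conjugate to $\iota(t_2)b_0$ in $G(L_x)$, and (\ref{ss-HK})(3) applies to this element.
\end{proof}

\section{Describing the CM classes by their invariants}

\begin{lem}\label{lem-rep}
Every $\Gamma$-stable conjugacy class $\bar\nu$ contains $j\circ\nu$ for some type $(T,Y)$, some $j\in Y(F^s)$ and some $\nu\in\Hom_F(\DD_k,T)$. In particular, $\bar\nu$ has an $F$-rational representative in $G^*$.
\end{lem}
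\begin{proof}
Consider the triples consisting of a representative of $\bar\nu$, a Borel subgroup of its centraliser, and a maximal torus of that Borel subgroup. They form a single $\Gamma$-stable $G(F^s)$-orbit, and the stabiliser of a triple is its torus. So the tori of all triples are canonically identified, and this gives the descent to $(T,Y,\nu)$. The last claim follows from Lemma~\ref{lem-types}(1).
\end{proof}

\subsection{}\label{ss-obs}
Let $(T,Y,\nu)$ be as in the lemma, and let $\kappa\in A_k(\pi_1(G))$. We call $(\kappa,\nu)$ \emph{compatible} if
\begin{itemize}
\item $\kappa$ and $\nu$ have the same image in $A_k(\pi_1(G))_\QQ$, and
\item for every generic $v$, the component $\nu_v$ lies in $X_*(T)$ and maps to $\kappa_v$.
\end{itemize}
The invariants of a CM class are compatible. Indeed, in Proposition~\ref{prop-struct}(1) this holds for $t$ by definition and for $b_0$ by (\ref{ss-HK})(2).

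Let $Q'\subset Q^\vee$ be either $0$ or the span of the coroots of the roots which are trivial on $\nu$. Put
\[
P=X_*(T)/Q',\qquad P^\ad=X_*(T^\ad)/Q',\qquad\Lambda=Q^\vee/Q',
\]
where $T^\ad=T/Z(G)$. A \emph{lift} of a compatible pair is an element $\lambda\in A_k(P)$ which maps to $\kappa$ and whose generic components are the images of the $\nu_v$. Lifts exist by (\ref{eq-split}), and any two differ by an element coming from $A(\Lambda)$. The difference $\lambda_\QQ-\nu\in A_k(P)_\QQ$ has no generic components and vanishes in $A_k(\pi_1(G))_\QQ$. So it lies in $A(\Lambda)_\QQ$, and we obtain a well-defined class
\[
o_P(\kappa,\nu)=[\lambda_\QQ-\nu]\in A(\Lambda)\otimes\QQ/\ZZ .
\]
Similarly, lift the torsion element $\kappa(c)\in A(\pi_1(G^\ad))$ to $\alpha\in A(P^\ad)$. Then $\alpha_\QQ\in A(\Lambda)_\QQ$, and we put $o_P(G)=[\alpha_\QQ]$.

For $Q'=0$ we denote these classes by $o_T(\kappa,\nu)$ and $o_T(G)$. For the other choice of $Q'$ we have $P=\pi_1(\bar\nu)$ and $\Lambda=\Lambda(\bar\nu)$, and everything depends only on $\kappa$ and $\bar\nu$. The resulting classes are $o(\kappa,\bar\nu)$ and $o_G(\bar\nu)$. They are the images of $o_T(\kappa,\nu)$ and $o_T(G)$.

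\begin{lem}\label{lem-ell}
Let $H$ be a reductive $F$-group and $\lambda\in A_k(\pi_1(H))$. Assume that the generic components $\lambda_v$ are the images of central cocharacters $\nu_v$, almost all zero. Then there is a finite set $S$ of closed points with the following property. For every maximal torus $T\subset H$ which is elliptic at all $x\in S$, the element $\lambda$ lifts to $\lambda_T\in A_k(X_*(T))$ with generic components $\nu_v$ and with $\lambda_{T,\QQ}$ central.
\end{lem}
\begin{proof}
After subtracting an element coming from the central torus, we may assume that $\lambda\in A(\pi_1(H))$. Represent $\lambda$ in $\ZZ[S_{E_0}]_0\otimes\pi_1(H)$, where $S$ is finite and $S_{E_0}$ is the set of places above $S$ in a finite Galois extension $E_0$. If $E\supset E_0$ splits $T$, then $\ZZ[S_E]_0\otimes X_*(T)$ surjects onto this group. The rational components of a lift vanish outside $S$. At $x\in S$ they are $\Gamma_x$-invariant, hence central.
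\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
We begin with (2). Put $J=J_b$, so that $\pi_1(J)=\pi_1(\bar\nu)$. By Proposition~\ref{prop-struct}(3), $h\mapsto hb$ maps the CM classes of $J$ with trivial Newton point to CM classes with Newton point $\bar\nu$. The map is injective, because an element which $\sigma$-conjugates $hb$ to $h'b$ centralises $\nu_b$.

Conversely, a CM class with Newton point $\bar\nu$ contains an element $b'$ with $\nu_{b'}=\nu_b$. By (\ref{eq-nu}) we have $h=b'b^{-1}\in J(L)$. A CM structure on $b'$ lands in $M_b$, so it is a CM structure on $h$, and then $\nu_h=0$. Thus the map is bijective.

By Proposition~\ref{prop-struct}(1), each CM class of $J$ with trivial Newton point is defined over $\Fb$. By (\ref{ss-HK})(2) and the injectivity in (\ref{eq-split}), $\kappa_J$ identifies the set of these classes with $A(\pi_1(J))_\tors$. Together with (\ref{eq-kappa}) this proves (2).

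For the necessity in (1), we show that every CM structure $(T,\iota)$ on $b$ satisfies
\begin{equation}\label{eq-oT}
o_T(\kappa(b),\nu)=o_T(G).
\end{equation}
Neither side changes on passing to $G^\ad$, so let $G$ be adjoint. By Lemma~\ref{lem-types}(2) we may assume that $b=\iota(t)c$. Since $c$ has trivial Newton point, $\nu=\kappa_T(t)_\QQ$. If $\alpha\in A(X_*(T))$ lifts $\kappa(c)$, then $\lambda=\kappa_T(t)+\alpha$ is a lift of $(\kappa(b),\nu)$ with $\lambda_\QQ-\nu=\alpha_\QQ$. This is (\ref{eq-oT}).

Now let $(\kappa,\bar\nu)$ be compatible with $o(\kappa,\bar\nu)=o_G(\bar\nu)$. Let $\nu$ be an $F$-rational representative in $G^*$, with centraliser $M$. By assumption we can choose $\lambda\in A_k(\pi_1(M))$ and $\alpha\in A(\pi_1(M/Z(G)))$ as in (\ref{ss-obs}) such that $\lambda_\QQ-\nu=\alpha_\QQ$. By Lemma~\ref{lem-ell} and (\ref{ss-elliptic}), there is a maximal torus $T\subset M$ such that they lift to $\lambda_T$ and $\alpha_T$ with central rational images. The element $\lambda_{T,\QQ}-\nu-\alpha_{T,\QQ}$ is central in $M$ and vanishes in $A_k(\pi_1(M))_\QQ$, so it is zero. Hence $o_T(\kappa,\nu)=o_T(G)$.

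The torus $T\subset G^*$ defines a type. Let $b_0$ have a CM structure $(T,\iota)$ of this type, with Newton point $\nu_0$. By (\ref{eq-oT}) there are lifts $\lambda',\lambda_0\in A_k(X_*(T))$ of $(\kappa,\nu)$ and $(\kappa(b_0),\nu_0)$ with $\lambda'_\QQ-\nu=\lambda_{0,\QQ}-\nu_0$. Choose $t$ with $\kappa_T(t)=\lambda'-\lambda_0$. Then $\iota(t)b_0$ has invariants $(\kappa,\bar\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-toral}]
Clearly (1) implies (2). If (2) holds, we may assume that $\nu_b$ is defined over $F$, with centraliser $M$. Then $b\in M(L)$ by (\ref{eq-nu}), and $b$ is CM for $M$. Its invariants for $M$ are compatible, so $\lambda=\kappa_M(b)$ is a lift with $\lambda_\QQ=\nu$. This gives (3).

Assume (3), and choose a lift $\lambda\in A_k(\pi_1(J_b))$ with $\lambda_\QQ=\nu$. Lemma~\ref{lem-ell} gives a maximal torus $T\subset J_b$ and $t\in T(L)$ such that $\kappa_T(t)$ lifts $\lambda$ and $\nu_t$ is central. Hence $\nu_t=\nu$. So $\iota(t)^{-1}b$ is CM with trivial invariants, and its class is trivial by Theorem~\ref{thm-class}(2). After $\sigma$-conjugation we have $b=\iota(t)$ and $\sigma(\iota)=\iota$, so $b$ is toral.

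If $G$ is quasi-split, all CM classes are toral by Lemma~\ref{lem-types}. For the converse, let $(T,Y)$ be the type of a maximal torus in a Borel subgroup of $G^*$, and let $\delta\in X_*(T)^\Gamma$ be regular. Take $b_0$ with a CM structure $(T,\iota)$ of this type, and distinct closed points $x,x'$. Choose $t$ with $\kappa_T(t)=(\bar x-\bar x')\otimes n\delta$ for a large integer $n$. Then $b=\iota(t)b_0$ has regular $\nu_x$, so $J_b=T$. If $b$ is toral, its only CM structure must have a type with an $F$-point $j$. Then $j\circ\delta$ defines a Borel subgroup of $G$ over $F$.
\end{proof}

We end this section with the local counterpart of Theorem~\ref{thm-toral}(3).

\begin{lem}\label{lem-local}
Let $b\in G(\Fb)$, let $x$ be a closed point, and let $T\subset J_b$ be a maximal torus of type $(T,Y)$.
\begin{enumerate}
\item If $\bar\nu(b)$ is rational over $F_x$, then $\kappa(b)_x$ lifts to an element of $\pi_1(J_b)_{\Gamma_x}$ whose rational image is that of $\nu_x$.
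\item Assume that $Y(F_x)\neq\emptyset$, or that $\bar\nu(b)$ is rational over $F_x$ and $T$ is elliptic in $J_b$ at $x$. Then $\kappa(b)_x$ lifts to an element $\lambda_x\in X_*(T)_{\Gamma_x}$ with average $\nu_x$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), conjugate $\nu_b$ by $G(L_x)$ to a representative over $F_x$, with centraliser $M$. This moves $b$ into $M(L_x)$ by (\ref{eq-nu}). Its local Kottwitz point for $M$ is the required lift, by (\ref{ss-HK})(3).

If $Y(F_x)\ne\emptyset$, conjugate $\iota$ to an $F_x$-point and argue in the same way with $T$ in place of $M$. In the elliptic case, lift the element of (1) arbitrarily to $X_*(T)_{\Gamma_x}$. Its average and $\nu_x$ are both central in $J_b$ and have the same image in $\pi_1(J_b)_\QQ$, so they are equal.
\end{proof}

\begin{cor}\label{cor-hasse}
Let $b\in B_\FF(G)$. Assume that $\bar\nu(b)$ is rational over every completion of $F$, and that $Z(J_b)/Z(G)$ is anisotropic over $F_{x_0}$ for some $x_0$. Then $b$ is toral.
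\end{cor}
\begin{proof}
Put $\Lambda=\Lambda(\bar\nu(b))$. Let $\lambda\in A(\pi_1(J_b))$ lift $\kappa(b)$, and put $\delta=\lambda_\QQ-\nu\in A(\Lambda)_\QQ$. By Lemma~\ref{lem-local}(1), each $\delta_x$ comes from some $\epsilon_x\in\Lambda_{\Gamma_x}$, and we may take almost all $\epsilon_x$ to be zero. The group $\Lambda_{\Gamma_{x_0}}$ is finite and surjects onto $\Lambda_\Gamma$. So we can change $\epsilon_{x_0}$ to make $\sum_x\epsilon_x$ vanish in $\Lambda_\Gamma$. By (\ref{eq-loc}), $\delta$ then comes from $A(\Lambda)$, and Theorem~\ref{thm-toral} applies.
\end{proof}

\section{CM lifts}

\subsection{}\label{ss-setup}
Let $\cG$ be a smooth affine model of $G$ over $C$ with connected fibres which is parahoric at every closed point. Let $I\neq\emptyset$ be a finite set, let $\mu_i$ for $i\in I$ be dominant cocharacters, and let $E_0/F$ be a finite Galois extension splitting $G$. The stack $\Sht_{\cG,\mu}\to C_{E_0}^I$ classifies $\cG$-torsors $\cE$ with an isomorphism $\phi\colon\sigma^*\cE\to\cE$ outside the graphs of the legs. The relative position of $\phi$ is required to lie in the closure of the product of the generic Schubert varieties of the $\mu_i$. Here $\mu'(\varpi)$ has relative position $\mu'$. We use that the Beilinson--Drinfeld Grassmannian $\Gr_\cG\to C$ is ind-proper \cite[Thm.~2.19]{Ri}.

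Fix an $\FF$-point of $C_{E_0}^I$. Let $R\supset\FF$ be a valuation ring with residue field $\FF$ and algebraically closed fraction field $K$. Let $(\xi_i)\in C_{E_0}^I(R)$ reduce to the given point and map $\Spec K$ to a generic point of $C_{E_0}^I$. For instance, one can take for $K$ an algebraic closure of $\FF((s))$. By a \emph{lift} of an isogeny class we mean an $R$-point of $\Sht_{\cG,\mu}$ above $(\xi_i)$ whose reduction lies in that class. The results hold for every choice of $R$ and $(\xi_i)$.

Extend each $\xi_i$ to an embedding $F^s\to K$. The $\xi_i$ lie above distinct generic places for the field $K$, and each specialises to a place of $F^s$ above a closed point $x_i\in C$. After replacing $\xi_i$ and $\mu_i$ by Galois conjugates, we may assume that this place is $\bar x_i$. Put $S=\{x_i\}$ and $\mu_x=\sum_{x_i=x}\mu_i$. Let $\mu_x^\diamond$ be the average of $\mu_x$ for the action of $\Gamma_x$ on the based root datum. We call $b\in B_\FF(G)$ \emph{admissible} if, for all closed points $x$,
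\begin{equation}\label{eq-adm}
\kappa(b)_x=\mu_x\ \text{ in }\pi_1(G)_{\Gamma_x}\qquad\text{and}\qquad(\nu_x)_\dom\le\mu_x^\diamond .
\end{equation}
For $x\notin S$ this says that $b_x$ is trivial.

The next lemma is Mazur's inequality (cf.\ \cite{RR}, \cite{He}). We include a proof because we allow wild ramification.

\begin{lem}\label{lem-mazur}
The isogeny class of every $\FF$-point of $\Sht_{\cG,\mu}$ above the given legs is admissible.
\end{lem}
\begin{proof}
For $x\notin S$ this follows from Lang's theorem. Let $x\in S$, and let $\mathcal M_i$ be the closure of the generic Schubert variety of $\mu_i$ in $\Gr_\cG\times_CC_{E_0}$. The twisted product of the $\mathcal M_i$ is proper, so $\phi$ is a composite of modifications lying in the $\mathcal M_i$. The reduced special fibre of $\mathcal M_i$ is the $\mu_i$-admissible locus \cite[Thm.~6.12]{HR}, on which the Kottwitz homomorphism equals the image of $\mu_i$. This gives the first condition.

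Let $\chi$ be a dominant weight which is invariant under $\Gamma_x$. Take a Weyl module of lowest weight $-\chi$ over a splitting field and restrict scalars to $F_x$. The weights of the resulting representation $U$ lie in the convex hull of the Weyl orbit of $-\chi$. Choose a $\cG$-stable lattice in $U$. Having a pole of order at most $\langle\chi,\mu_i\rangle$ on this lattice is a closed condition on $\Gr_\cG$ over the completed local ring at $x$. For $x_i=x$ it holds generically on $\mathcal M_i$, hence also on its special fibre. So $\phi^{\deg x}$ has a pole of order at most $\langle\chi,\mu_x\rangle$, and all slopes of $U$ at $x$ are at least $-\langle\chi,\mu_x\rangle$. This says $\langle\chi,(\nu_x)_\dom\rangle\le\langle\chi,\mu_x^\diamond\rangle$. As $\chi$ was arbitrary, the second condition follows.
\end{proof}

\subsection{}\label{ss-gauss}
Let $\fO\subset L_K$ be the local ring of $C_R$ at the generic point of its special fibre. It is the valuation ring of the Gauss valuation, which is given by $|\sum e_m\otimes a_m|=\max|a_m|$ for $a_m\in K$ and $\FF_q$-linearly independent $e_m\in F$. It contains its residue field $\Fb$, and $|\sigma(f)|=|f|^q$. For an open subscheme $U\subset C_R$ we have
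\begin{equation}\label{eq-hartogs}
\cO(U_K)\cap\fO\subset\cO(U).
\end{equation}
For the base change of an affine open of $C$ this is clear from the formula, and the general case follows by localising.

Let $f\in(E\otimes_FL_K)^\times$. Its divisor extends to a combination of sections of $C_E\times\Spec R$. The associated line bundle is trivial over $K$, hence over $R$, because the Picard scheme is separated. So after multiplying $f$ by a locally constant function, we may assume that $f\in(E\otimes_F\fO)^\times$. The divisor of its reduction is then the specialisation of $\dv f$. We call such an $f$ \emph{normalised}.

\begin{lem}\label{lem-red}
Let $\cE$ be an $R$-point of $\Sht_{\cG,\mu}$ above $(\xi_i)$ whose isoshtuka over $K$ has a CM structure of type $(T,Y)$. Then $Y(F_x)\ne\emptyset$ for all closed $x$, and the isoshtuka of the reduction has a CM structure of the same type.
\end{lem}
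\begin{proof}
Over $K$ no leg lies above $x$. By Lang's theorem the isoshtuka is therefore trivial over $L_{K,x}$. In such a trivialisation the CM structure is a $\sigma$-invariant point of $Y(L_{K,x})$, that is, an $F_x$-point.

Write the isoshtuka over $K$ as $\iota(t)b_0$, with $\iota$ and $b_0$ defined over $\Fb$. By (\ref{eq-norm}), $t$ is a product of elements $\Nm_{E/F}(\lambda(f))$. Normalising the functions $f$ does not change the class of $t$, so we may assume that $t\in T(\fO)$.

We claim that the isomorphism between $\cE$ and $\iota(t)b_0$ over $L_K$ extends to $\fO$. This can be checked in a faithful representation, where the isomorphism is a matrix $g$ with $g\phi_1=\phi_2\sigma(g)$ and $\phi_1,\phi_2\in\GL_n(\fO)$. The maximum norm then satisfies $\|g\|=\|\sigma(g)\|=\|g\|^q$, so $\|g\|=1$. The same holds for $g^{-1}$, which proves the claim. Thus the reduction has isoshtuka $\iota(\bar t)b_0$, with the CM structure $(T,\iota)$.
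\end{proof}

\begin{prop}\label{prop-lift}
Let $b\in G(\Fb)$ be admissible, with CM structure $(T,\iota)$. Assume that for every $x\in S$ the element $\kappa(b)_x$ lifts to some $\lambda_x\in X_*(T)_{\Gamma_x}$ with average $\nu_x$. Then $b$ has a lift whose isoshtuka over $\fO$ carries a CM structure reducing to $(T,\iota)$.
\end{prop}
\begin{proof}
\emph{Step 1: the CM type.} By (\ref{eq-adm}), Lemma~\ref{lem-average} applies to each $\lambda_x$. It gives cocharacters $\mu_i'\in X_*(T)$ with $\mu_i'\preceq\mu_i$ such that, for each $x\in S$, the $\Gamma_x$-average of $\sum_{x_i=x}\mu_i'$ is $\nu_x$. The image of this sum in $\pi_1(G)_{\Gamma_x}$ is $\mu_x=\kappa(b)_x$.

\emph{Step 2: the isoshtuka.} Let $E\supset E_0$ split $T$. By Lemma~\ref{lem-div} there are normalised $f_i\in(E\otimes_FL_K)^\times$ with $[\dv]f_i=[\xi_i]-[\bar x_i]$, where brackets denote the induced places of $E$. Put
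\[
t=\prod_i\Nm_{E/F}(\mu_i'(f_i))\in T(\fO),\qquad\tilde b=\iota(t)b\in G(\fO).
\]
Since $\xi_i$ specialises into the orbit $[\bar x_i]$, the reduction of $f_i$ has trivial $[\dv]$. So the reduction of $t$ is $\sigma$-conjugate to $1$, and $(\tilde b,\iota)$ reduces to a pair isomorphic to $(b,\iota)$.

At a closed point $x$ we have $\kappa_T(t)_x=-\sum_{x_i=x}\mu_i'$. By Step 1 and admissibility, both invariants of $\tilde b$ vanish at $x$. By Proposition~\ref{prop-struct}(4), $\tilde b$ is $\sigma$-conjugate to $1$ in $G(L_{K,x})$ for every closed $x$.

\emph{Step 3: the shtuka over $K$.} For $p\in C(K)$ let $\hat\cO_p\subset\hat L_p$ be the completed local ring. We construct $g=(g_p)\in\prod_pG(\hat L_p)$, integral at almost all $p$, such that $g^{-1}\tilde b\sigma(g)$ is integral away from the $\xi_i$ and has relative position $\mu'_i$ at $\xi_i$. This can be done separately for closed and generic places.

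Above all but finitely many closed points $\tilde b$ is integral, and we take $g_p=1$. Above the remaining ones, Step 2 provides $g$ with $g^{-1}\tilde b\sigma(g)=1$.

If $p$ lies in a generic orbit, then $\Fb\subset\hat\cO_p$, so $b$ and $\iota$ are integral at $p$. On the union of the generic orbits of $C_E(K)$ we have $\dv f_i=\xi_i+D_i-\sigma D_i$, with $D_i$ finitely supported. Choose an idele $a_i$ with divisor $D_i$, and put $g=\iota(\prod_i\Nm_{E/F}(\mu_i'(a_i)))$ at these points. Then
\[
g^{-1}\tilde b\,\sigma(g)=\iota\Big(\prod_i\Nm_{E/F}\big(\mu_i'(f_i\,\sigma(a_i)/a_i)\big)\Big)\cdot b .
\]
Here $f_i\sigma(a_i)/a_i$ has divisor $\xi_i$, and $C_E\to C$ is \'etale above $p$. So this element has the required properties.

Gluing along $g$ gives a $\cG$-torsor $\cE_K$ on $C_K$ with a generic trivialisation. The Frobenius $\phi=\tilde b\sigma$ makes it a shtuka with legs $\xi_i$ and relative positions $\mu'_i\preceq\mu_i$.

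\emph{Step 4: extension to $R$.} The torsor $\cE_K$ arises from the trivial one by modifications at finitely many points of $C(K)=C(R)$. We extend them to $R$ one at a time. Since $R$ is strictly henselian, a $\cG$-torsor on $C_R$ is trivial on the formal neighbourhood of a section. Its modifications along that section are thus parametrised by a base change of $\Gr_\cG$, and the valuative criterion applies. We obtain a $\cG$-torsor $\cE$ on $C_R$ which extends $\cE_K$ and is trivialised over $\fO$.

Let $U\subset C_R$ be the complement of the graphs of the $\xi_i$. It is affine, and so is the $U$-scheme of isomorphisms $\sigma^*\cE\to\cE$. The section $\phi$ of this scheme is defined over $U_K$, and also over $\fO$ because $\tilde b\in G(\fO)$. By (\ref{eq-hartogs}) it extends to $U$. The bound is closed and holds over $K$, so $(\cE,\phi)$ is an $R$-point of $\Sht_{\cG,\mu}$. Its isoshtuka over $\fO$ is $\tilde b$, and Step 2 finishes the proof.
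\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lift}]
The class $b$ is admissible by Lemma~\ref{lem-mazur}.

If $b$ has a CM lift, then by Lemma~\ref{lem-red} it has a CM structure whose type has a point $j$ over each $F_x$. Then $j\circ\nu$ is a representative of $\bar\nu(b)$ over $F_x$. Conversely, assume that $\bar\nu(b)$ is rational over $F_x$ for all $x\in S$. Choose a maximal torus of $J_b$ which is elliptic at all these points. Lemma~\ref{lem-local}(2) and Proposition~\ref{prop-lift} give a CM lift. This proves (1).

The same two results show that a CM structure of type $(T,Y)$ lifts whenever $Y(F_x)\ne\emptyset$ for all $x\in S$. With Lemma~\ref{lem-types}(1) this proves (3).

If $b$ is toral, it has a CM structure whose type has an $F$-point. This structure lifts, and the lift is toral by Lemma~\ref{lem-types}(3). Conversely, the reduction of a toral lift is toral, by Lemmas~\ref{lem-red} and~\ref{lem-types}(3). Now (2) follows from Theorem~\ref{thm-toral}.
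\end{proof}

\section{Two examples}

\begin{exa}\label{exa-SL2}
Let $N/F$ be a separable quadratic extension, and let $T\subset G=\SL_2$ be its norm one torus. Choose $t\in T(\Fb)$ with $\nu_t\neq0$. For $a\in F^\times$ put $g_a=\mathrm{diag}(a,1)$ and $b_a=g_atg_a^{-1}\in G(\Fb)$. All $b_a$ have the same Newton point $\bar\nu$, and their Kottwitz points vanish since $\pi_1(G)=0$.

The automorphism group of $t$ as a $\GL_2$-isoshtuka is $N^\times$. Hence $b_a$ and $b_{a'}$ are $\sigma$-conjugate in $G(\Fb)$ if and only if $a/a'\in\Nm(N^\times)$. The group $F^\times/\Nm(N^\times)$ is infinite, so infinitely many classes share their two invariants. The proof of \cite[Cor.~6.5]{HK} replaces $G$ by $J_b$, and this step would require equality of the Kottwitz points for $J_b$ rather than for $G$.

We may choose $t$ so that the only non-zero component of $\nu_t$ is the coroot $\alpha^\vee$, at a place $x_0$ which splits in $N$. Its class is toral, and it is admissible for one leg at $x_0$ with $\mu=\alpha^\vee$. However, $\alpha^\vee\neq0$ in $X_*(T)_\Gamma=\ZZ/2$. By (\ref{eq-loc}), every $T$-isoshtuka with this Newton point is non-trivial at some place other than $x_0$. So in Theorem~\ref{thm-lift}(2) one cannot require the $T$-isoshtuka itself to be trivial at all closed points outside $S$.
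\end{exa}

\begin{exa}\label{exa-U4}
Let $F=\FF_q(X)$ with $q$ odd, and let $f$ be an irreducible quadratic polynomial. Put $F_1=F(\sqrt f)$, $F_3=\FF_{q^2}(X)$ and $N=F_1F_3$, and let $F_2$ be the third quadratic subfield of $N$. Let $s_m$ generate $\Gal(N/F_m)$. Only the place $f$ ramifies in $N$, and it splits in $F_3$. So all decomposition groups in $\Gal(N/F)$ are cyclic.

Let $G_0$ be the unitary group of the $F_3/F$-hermitian space $N\oplus N$ with the form
\[
\mathrm{Tr}_{N/F_3}\big(y_1\,s_1(y_1')+y_2\,s_2(y_2')\big).
\]
It contains the maximal torus $T=T_1\times T_2$, where $T_m$ is the restriction of scalars to $F$ of the norm one torus of $N/F_m$. The lattice $X_*(T_m)=\ZZ[\Gal(N/F)]/(1+s_m)$ has a basis $e_m,s_3e_m$. These four vectors are the standard cocharacters of $G_{0,F^s}=\GL_4$, and each maps to $1\in\pi_1(G_0)=\ZZ$. We have $X_*(T)_\Gamma=(\ZZ/2)^2$, generated by $e_1$ and $e_2$.

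Choose a place $x_0$ which splits completely in $N$, and places $x_1,x_2$ with decomposition groups $\langle s_1\rangle$ and $\langle s_2\rangle$. By (\ref{eq-loc}) there is $t\in T(\Fb)$ for which the non-zero components of $\kappa_T(t)$ are $e_1+e_2$ at $x_0$, $e_1$ at $x_1$ and $e_2$ at $x_2$. The last two are torsion. By (\ref{eq-loc}) and (\ref{ss-HK})(2), there is also $u\in G_0(\Fb)$ with trivial Newton point such that $\kappa(u)$ has non-zero components exactly at $x_1$ and $x_2$.

Let $G=J_u$ and $b=tu^{-1}\in G(\Fb)$. Then $G$ is a unitary group which is split at $x_0$, and $b$ has Newton point $\nu_t$. Both invariants of $b$ vanish at every $x\neq x_0$, and $\nu_{x_0}=e_1+e_2$. So $b$ is admissible and ordinary for one leg at $x_0$ with $\mu=(1,1,0,0)$. By Lemmas~\ref{lem-types}(1) and~\ref{lem-local}(2) and Proposition~\ref{prop-lift}, it is the isogeny class of the reduction of a CM point. This holds for any $\cG$, in particular for one which is hyperspecial at $x_0$.

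We claim that $b$ is not toral. The Galois conjugates of $e_1+e_2$ are
\[
(1,0,1,0),\quad(0,1,0,1),\quad(-1,0,0,-1),\quad(0,-1,-1,0).
\]
No root vanishes on all four, so $J_b=T$. If $b$ were toral, $\kappa(b)$ would lift to some $\lambda\in A(X_*(T))$ with $\lambda_\QQ=\nu_t$. Then $\lambda_{x_0}=e_1+e_2$. For $x\ne x_0$, the component $\lambda_x$ is torsion and has trivial image in $\pi_1(G)_{\Gamma_x}$.

If the decomposition group of $x$ lies in $\langle s_3\rangle$, then $X_*(T)_{\Gamma_x}$ is torsion-free and $\lambda_x=0$. If it is $\langle s_m\rangle$ with $m\in\{1,2\}$, the torsion subgroup is $X_*(T_m)_{\Gamma_x}=(\ZZ/2)^2$. Its maps to $\pi_1(G)_{\Gamma_x}=\ZZ/2$ and to $X_*(T_m)_\Gamma=\ZZ/2$ are both the sum of the coordinates. So in all cases $\lambda_x$ maps to zero in $X_*(T)_\Gamma$. Hence $\sum_x\lambda_x=e_1+e_2\ne0$, which contradicts (\ref{eq-loc}).

Thus $\bar\nu(b)$ is rational over every completion of $F$, but not over $F$.
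\end{exa}

\appendix
\section{On averages of cocharacters}

The lemma below is a form of the root-theoretic converse to Mazur's inequality. For one cocharacter and a cyclic group it goes back to a conjecture of Kottwitz and Rapoport, proved by Gashi \cite{Ga}. A version for minuscule cocharacters is used in \cite{KMS}. We give a direct proof of the form we need.

Let a finite group $\Theta$ act on a root datum with cocharacter lattice $X_*$ and coroot lattice $Q^\vee$. Write $\bar\beta$ for the $\Theta$-average of $\beta\in X_*$. Given a base $\Delta$, each $\theta\in\Theta$ acts as $w_\theta\theta^*$, where $w_\theta$ lies in the Weyl group and $\theta^*$ preserves $\Delta$. Write $\beta^\diamond$ for the average under the $\theta^*$.

\begin{lem}\label{lem-average}
Let $\mu_1,\dots,\mu_r\in X_*$ be dominant with sum $\mu$. Let $\lambda\in X_*$ have the same image as $\mu$ in $(X_*/Q^\vee)_\Theta$, and assume that $\bar\lambda_\dom\le\mu^\diamond$. Then there are $\mu_i'\preceq\mu_i$ with $\sum_i\bar\mu_i'=\bar\lambda$.
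\end{lem}
\begin{proof}
Changing $\lambda$ within its class in $(X_*)_\Theta$, we may assume that $\lambda-\mu\in Q^\vee$. The statement does not depend on the base, provided the $\mu_i$ are replaced by their dominant conjugates. Choose a generic $\lambda^+\in(X_*)_\QQ^\Theta$ close to $\bar\lambda$, and a base $\Delta$ for which $\lambda^+$ is dominant. Then $\bar\lambda$ is dominant.

Let $\Delta_0\subset\Delta$ be the set of simple roots vanishing on $\lambda^+$. They vanish on all $\Theta$-invariant vectors. As $\Theta$ fixes $\lambda^+$, each $w_\theta$ lies in the Weyl group of $\Delta_0$, and each $\theta^*$ preserves $\Delta_0$ and fixes $\bar\lambda$. For an orbit $O\subset\Delta\setminus\Delta_0$ of the $\theta^*$, let $\omega_O$ be the sum of the corresponding fundamental weights. It is invariant under both actions, so
\[
\langle\omega_O,\mu\rangle=\langle\omega_O,\mu^\diamond\rangle\ge\langle\omega_O,\bar\lambda\rangle=\langle\omega_O,\lambda\rangle .
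\]

Consider the sums $\beta=\sum\mu_i'$ with $\mu'_i\preceq\mu_i$ such that the integers $n_O=\langle\omega_O,\beta-\lambda\rangle$ are all non-negative. They form a finite set containing $\mu$. Choose such a $\beta$ of minimal height, and let $\Sigma$ be the union of $\Delta_0$ and the orbits $O$ with $n_O>0$.

We claim that $\langle\alpha,\beta\rangle\le0$ for all $\alpha\in\Sigma$. Otherwise $\langle\alpha,\mu'_i\rangle>0$ for some $i$. Then $\mu_i'-\alpha^\vee\preceq\mu_i$, since it lies on the segment from $\mu_i'$ to its reflection. So $\beta-\alpha^\vee$ belongs to our set, contradicting minimality.

The vector $\delta=\beta^\diamond-\bar\lambda$ lies in $Q^\vee_\QQ$ and is fixed by the $\theta^*$. For $\alpha\in O$, its coefficient at $\alpha^\vee$ is $n_O/|O|$. So $\delta$ lies in the span of $\Sigma^\vee$. By the claim and the dominance of $\bar\lambda$, we have $\langle\alpha,\delta\rangle\le0$ for all $\alpha\in\Sigma$. The inverse of a Cartan matrix has non-negative entries, so all coefficients of $\delta$ are non-positive. Hence every $n_O$ is zero, and $\delta$ lies in the span of $\Delta_0^\vee$.

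The same span contains $\bar\beta-\beta^\diamond$, and therefore $\bar\beta-\bar\lambda$. This vector is $\Theta$-invariant, so it is orthogonal to $\Delta_0$. Hence it is zero.
\end{proof}

\end{document}
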